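# Commutative analogs of Real bordism at odd primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every odd prime $p$ we construct a genuine $C_p$-commutative Thom spectrum $\mathrm{MU}_{\mu_p}$. Its underlying homotopy ring is polynomial, and its geometric fixed points are a sum of mod $p$ Eilenberg–MacLane spectra. It has a commutative ring map to every $\mu_p$-orientable commutative ring with even underlying homotopy, and in particular to every Lubin–Tate theory whose formal group has an automorphism of order $p$. We also prove that the expected model, a $C_p$-equivariant Thom spectrum structure on $\mathrm{MU}^{\otimes (p-1)}$, cannot play this role.

## 1. Introduction

Complex conjugation acts on $BU$ and on its tautological bundle, and the resulting Thom spectrum is the Real bordism spectrum $\mathrm{MU}_{\mathbb R}$. It is a genuine $C_2$-commutative ring with polynomial underlying homotopy, and its geometric fixed points $\mathrm{MO}$ split into copies of $H\mathbb F_2$. These properties underlie the solution of the Kervaire invariant problem [HHR16]. It also maps equivariantly to every Lubin–Tate theory at the prime $2$ [HS20].

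Hill, Hopkins and Ravenel asked for an odd primary counterpart [HHR11]. Hahn, Senger and Wilson introduced $\mu_p$-orientations, and found them on the height $p-1$ theories $E_{p-1}$ and $\mathrm{tmf}(2)$. They asked for a geometric construction of a spectrum $\mathrm{MU}_{\mu_p}$, and whether such an object would orient all $\mu_p$-orientable rings [HSW, §1.2]. Hu, Kriz, Somberg and Zou later built a Borel analog of $\mathrm{BP}_{\mathbb R}$ from an equivariant Brown–Peterson tower [HKSZ24]. Their construction provides neither a multiplication nor a geometric model.

In this paper we construct a commutative Thom spectrum, and we show that the classical base spaces cannot support one. The construction starts from a single equivariant homotopy class.

**Notation 1.1.** Give $EC_p$ its standard cell structure, with one free cell in each dimension, and put
$$A=\operatorname{cofib}\big((EC_p^{(2p-4)})_+\to S^0\big).$$
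The fixed points of $A$ are $S^0$, and its underlying space is a wedge of $p-1$ spheres of dimension $2p-3$. Let $\alpha\colon A\to\mathbb S$ be a stable map extending $p-[C_p]\in\pi_0^{C_p}\mathbb S$. It is a form of the class $\alpha_1^{\mu_p}$ of [HSW].

**Construction 1.2.** Let $bj$ be the cofiber of $\psi^g-1\colon bu\to bu$, where $g$ generates $(\mathbb Z/p^2)^\times$. The Adams conjecture gives a map $bj\to\Sigma gl_1\mathbb S$, and $\alpha$ gives an equivariant map $\Sigma A\to bj$. Attach free even-dimensional cells to $\Sigma A$ until the fiber of the map to $bj$ has no odd homotopy, and call the result $X$. We define $\mathrm{MU}_{\mu_p}$ to be the Thom spectrum of the equivariant infinite loop map
$$\Omega^\infty X\longrightarrow BGL_1\mathbb S .$$

Call a $C_p$-spectrum *underlying even* if its underlying homotopy groups vanish in odd degrees.

**Theorem 1.3.** *For every odd prime $p$, the Thom spectrum $\mathrm{MU}_{\mu_p}$ is a genuine $C_p$-commutative ring with the following properties.*

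1. *The ring $\pi_*^e\mathrm{MU}_{\mu_p}$ is a finite type polynomial $\mathbb Z_p$-algebra on even generators. Its first positive-degree group is the reduced regular representation, in degree $2p-2$.*
2. *The spectrum $\Phi^{C_p}\mathrm{MU}_{\mu_p}$ is a sum of suspensions of $H\mathbb F_p$, with $\pi_0=\mathbb F_p$. Writing $\mathcal A_*$ for the dual Steenrod algebra, there is an isomorphism of graded vector spaces*
$$\mathcal A_*\otimes\pi_*\Phi^{C_p}\mathrm{MU}_{\mu_p}\cong H_*(QS^1\times\Omega^\infty X_{hC_p};\mathbb F_p).$$
3. *An underlying even commutative ring $R$ receives a commutative ring map from $\mathrm{MU}_{\mu_p}$ if and only if $\alpha$ vanishes in $R$. This holds whenever $R$ is $\mu_p$-orientable.*

The last property applies at every height where $C_p$ acts.

**Theorem 1.4.** *Let $\Gamma$ be a formal group of finite height over a perfect field of characteristic $p$, with Lubin–Tate theory $E$. For every subgroup $C_p\subset\operatorname{Aut}(\Gamma)$ there is a map of $C_p$-commutative rings $\mathrm{MU}_{\mu_p}\to E$. For every finite group $G$ with $C_p\subset G\subset\operatorname{Aut}(\Gamma)$ there is a map of $G$-commutative rings*
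$$N_{C_p}^G\mathrm{MU}_{\mu_p}\longrightarrow E.$$

The proof goes through the $\mu_p$-orientability of $E$, which is the subject of [HSW, Question 1].

The conjectural $\mathrm{BP}_{\mu_p}$ of [HHR11] has underlying spectrum $\mathrm{BP}^{\otimes(p-1)}$. One would therefore expect a geometric model to live over $BU^{p-1}$. Our next result rules this out, with no assumption of a multiplication.

**Theorem 1.5.** *Let $C_p$ act on the pointed space $BU^m$, compatibly with the spherical fibration of $V_1\oplus\dots\oplus V_m$, and hence on the Thom spectrum $M=\mathrm{MU}^{\otimes m}$. Suppose that an equivariant map $M\to E_{p-1}$ extends the unit. Then:*

1. *$m\ge p$.*
2. *If a generator of $C_p$ acts on $BU^m$ by an $H$-map, then $M$ is not $\mu_p$-orientable.*

The norm $N_e^{C_p}\mathrm{MU}$ shows that the bound in (1) is sharp. Finally, we construct a commutative ring that carries a versal $\mu_p$-orientation.

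**Theorem 1.6.** *There is a $\mu_p$-oriented commutative $\mathrm{MU}_{\mu_p}$-algebra $\mathrm{MU}^{\mathrm{or}}_{\mu_p}$ whose underlying homotopy is a finite type polynomial algebra on even generators. Every $\mu_p$-orientation of an underlying even commutative ring is the image of this one under a commutative ring map.*

### 1.1. Free cells and the image of $J$

To make $p$ vanish in the geometric fixed points of a Thom spectrum, we use a fibration over the fixed space whose monodromy generates $1+p\mathbb Z_p$. At the prime $2$ the monodromy $-1$ suffices, and vector bundles provide it. At an odd prime we need a unit of infinite order, and this is why $bu$ is replaced by $bj$. The same device appears in Hopkins's odd primary form of Mahowald's description of $H\mathbb F_p$ as a Thom spectrum.

Once this fibration is in place, we attach only free cells. Every later obstruction is then non-equivariant and lies in an odd homotopy group.

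Killing odd homotopy by even cells goes back to Priddy's construction of $\mathrm{BP}$ [Pri80], and Hu, Kriz and May studied its $\mathbb E_\infty$ version [HKM01]. Polynomiality comes from W. S. Wilson's theorem on the spaces in the $\Omega$-spectrum for $\mathrm{MU}$ [Wil73]. Hahn, Raksit and Wilson used Thom spectra over such spaces as a source of $\mathbb E_\infty$ orientations of even rings [HRW22].

### 1.2. Further questions

Our results leave three parts of the analogy with $\mathrm{MU}_{\mathbb R}$ unproved.

**Question 1.** Is $\mathrm{MU}_{\mu_p}$ itself $\mu_p$-orientable? Equivalently, does the vanishing of $\alpha$ force an underlying even commutative ring to be $\mu_p$-orientable?

**Question 2.** What is the $C_p$-action on $\pi_*^e\mathrm{MU}_{\mu_p}$ above degree $2p-2$? Does the spectrum of [HKSZ24] split off?

**Question 3.** Is $\mathrm{MU}_{\mu_p}$ cofree?

### 1.3. Notation and conventions

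- The prime $p$ is odd and $\gamma$ generates $C_p$. We write $\rho$ for the regular representation, $\bar\rho$ for the augmentation ideal of the group ring, and $N=1+\gamma+\dots+\gamma^{p-1}$.
- The sphere $\mathbb S$, the spectrum $bu$, all rings and all Thom spectra are $p$-completed, as is $BU^m$. The cell complex $X$ is $p$-local.
- A *commutative ring* is a genuine equivariant one, with norms. An $\mathbb E_\infty$-ring with a group action is regarded as a cofree commutative ring. We write $Y^e$ for the underlying spectrum of $Y$.
- As in [HSW], $S^{\curlyvee}$ is the cofiber of $(C_p)_+\to S^0$, and $\mathbb{CP}^\infty_{\mu_p}$ is the fiber of the multiplication $(\mathbb{CP}^\infty)^p\to\mathbb{CP}^\infty$. A *$\mu_p$-orientation* of a unital $C_p$-spectrum $R$ is a map $\Sigma^\infty\mathbb{CP}^\infty_{\mu_p}\to\Sigma^{1+\curlyvee}R$ restricting to the unit on $S^{1+\curlyvee}$.
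- We use that $\pi_i\mathbb S=0$ for $0<i<2p-3$ and for $i=2p-2$, and that $\pi_{2p-3}\mathbb S=\mathbb F_p\{\alpha_1\}$. By the Segal conjecture, the $C_p$-spectrum $\mathbb S$ is cofree [AGM85].

## 2. The first obstruction

In this section we characterize $\alpha$ and show that a $\mu_p$-orientation kills it. Call a map $A\to\mathbb S$ *negligible* if it is null on underlying spectra and vanishes in every underlying even unital spectrum.

**Lemma 2.1.** *The class $\alpha$ exists, and every equivariant map $\theta\colon A\to\mathbb S$ is the sum of a negligible map and $c\alpha$ for some $c\in\mathbb Z_p$. The following are equivalent:*

1. *$c$ is a unit;*
2. *$\Phi^{C_p}\theta$ generates $p\mathbb Z_p$;*
3. *$\theta$ is nonzero on underlying spectra.*

*Proof.* Put $Y=EC_p^{(2p-4)}$ and consider the exact sequence
$$[\Sigma Y_+,\mathbb S]^{C_p}\to[A,\mathbb S]^{C_p}\to\pi_0^{C_p}\mathbb S\to[Y_+,\mathbb S]^{C_p}.$$
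Since $Y/C_p$ is connected of dimension less than $2p-3$, the last group is $\mathbb Z_p$ and the last map is the augmentation. Its kernel is generated by $p-[C_p]$, whose geometric fixed points have degree $p$.

For the same reason, every class in the first group comes from the top cell. Its image in the second group is therefore a composite
$$A\to(C_p)_+\wedge S^{2p-3}\to\mathbb S.$$
The second arrow vanishes in any underlying even unital spectrum. On underlying spectra, the first arrow includes the augmentation ideal, and the second is the fold map followed by a multiple of $\alpha_1$. So the composite is negligible, and it has trivial geometric fixed points. This proves the first assertion and the equivalence of (1) and (2).

Underlying maps $A\to\mathbb S$ are killed by $p$, so it remains to show that $\alpha$ is nonzero on underlying spectra. Regard $\alpha$ as a map $A_{hC_p}\to\mathbb S$. Its restriction to $\Sigma^\infty BC_p$ is, up to sign, the Kahn–Priddy map, which is nonzero on $\pi_{2p-3}$ [KP72]. Since $\pi_{2p-3}A^e\to\pi_{2p-3}A_{hC_p}$ is surjective, the claim follows. ∎

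**Proposition 2.2.** *If an underlying even unital $C_p$-spectrum $R$ is $\mu_p$-orientable, then $\alpha$ vanishes in $R$.*

*Proof.* By [HSW, Corollary 4.2], the spectrum $\Sigma^\infty\mathbb{CP}^\infty_{\mu_p}$ has a cell filtration that begins with $S^{1+\curlyvee}$ and free even cells of dimensions $4,\dots,2p-2$. The next stage consists of a cell $S^{2\rho}$ and free cells, and all later cells have geometric fixed points that vanish or have dimension at least $3$.

The free cells of dimension at most $2p-2$ are attached along odd stems below $2p-3$, so they split off as a summand $F$. Write the attaching map of $S^{2\rho}$ as
$$(a,a')\colon S^{2\rho-1}\to S^{1+\curlyvee}\oplus F.$$
The geometric fixed points of $\mathbb{CP}^\infty_{\mu_p}$ are $BC_p$, so the degree of $\Phi^{C_p}a$ generates $p\mathbb Z_p$.

An orientation $x$ satisfies $xa+xa'=0$. The map $xa'$ factors through an induced spectrum, so it is the transfer of an element of $\pi^e_{2p-1}\Sigma^{1+\curlyvee}R=0$. Hence $xa=0$. In other words, the adjoint $\tilde a\colon S^{2\rho-2-\curlyvee}\to\mathbb S$ vanishes in $R$.

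The space $A\wedge S^\curlyvee$ is built from $S^0$ by attaching free cells of dimension at most $2p-2$. The inclusion $S^0\to S^{2\rho-2}$ therefore extends over it. The adjoint $A\to S^{2\rho-2-\curlyvee}$ has degree one on geometric fixed points. By Lemma 2.1, its composite with $\tilde a$ is a unit multiple of $\alpha$ plus a negligible map. ∎

## 3. The Thom spectrum $\mathrm{MU}_{\mu_p}$

In this section we carry out Construction 1.2 and prove Theorem 1.3.

### 3.1. The construction

**Recollection 3.1.** The stable Adams conjecture says that the complex $J$-homomorphism $bu\to\Sigma gl_1\mathbb S$ becomes null, as a map of spectra, after precomposition with $\psi^g-1$ [Fri80, BK22]. We fix a resulting extension $bj\to\Sigma gl_1\mathbb S$.

The odd homotopy groups of $bj$ vanish, and $\pi_{2k}bj=\mathbb Z_p/(g^k-1)$ for $k\ge1$. The first nonzero group is $\pi_{2p-2}bj=\mathbb F_p$, which maps isomorphically to $\pi_{2p-3}\mathbb S$. We also have $\Sigma^{-1}bj\simeq\tau_{\ge1}L_{K(1)}\mathbb S$.

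**Recollection 3.2.** The functor $Y\mapsto\mathbb S[\Omega^\infty Y]$, from connective genuine $C_p$-spectra to commutative rings, has a right adjoint $gl_1$ [San11]; see also [QZ25]. If $\Sigma^{-1}Y$ is connective, the Thom spectrum of a map $\xi\colon\Sigma^{-1}Y\to gl_1\mathbb S$ is the pushout of commutative rings
$$M\xi=\mathbb S\otimes_{\mathbb S[\Omega^\infty\Sigma^{-1}Y]}\mathbb S$$
along the adjoints of $\xi$ and of zero. We need three consequences.

- A commutative ring map $M\xi\to R$ is the same as a nullhomotopy of $\Sigma^{-1}Y\to gl_1R$.
- The spectra $(M\xi)^e$ and $\Phi^{C_p}M\xi$ are the $\mathbb E_\infty$ Thom spectra over $\Omega^\infty Y^e$ and $\Omega^\infty Y^{C_p}$. Indeed, both functors are symmetric monoidal, preserve colimits and commute with suspension spectra.
- Since $\mathbb S$ is cofree, giving $\xi$ is the same as giving a Borel equivariant map to $gl_1(\mathbb S^e)$, where the target has trivial action.

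**Construction 3.3.** The spectrum $A_{hC_p}$ is $(2p-4)$-connected. The composite
$$A_{hC_p}\xrightarrow{\alpha}\mathbb S\to L_{K(1)}\mathbb S$$
therefore lifts to $\Sigma^{-1}bj$. This gives a Borel equivariant map $\Sigma A\to bj$. It is surjective on $\pi^e_{2p-2}$ by Lemma 2.1, since $\alpha_1$ is nonzero $K(1)$-locally.

Put $X_{p-1}=\Sigma A$. Given $X_k\to bj$, let $F_k$ be the fiber of the underlying map. Assume that the odd homotopy groups of $F_k$ vanish in degrees below $2k+1$, as they do for $k=p-1$.

Choose a minimal set of generators of the $\mathbb Z_{(p)}[C_p]$-module $\pi_{2k+1}F_k$. Each generator is a map $S^{2k+1}\to X_k^e$ together with a nullhomotopy in $bj$. Use it to attach a cell $(C_p)_+\wedge e^{2k+2}$ and to extend the map to $bj$. Call the result $X_{k+1}$. Then $\pi_{2k+1}F_{k+1}=0$, and the lower groups are unchanged.

Let $X=\operatorname{colim}X_k$, and let $F$ be the fiber of $X^e\to bj$. Then:

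- $X/\Sigma A$ is built from free cells of even dimension at least $2p$, with finitely many in each dimension;
- $\Phi^{C_p}X=S^1$;
- $F$ and $X^e$ have no odd homotopy.

By Recollection 3.2, the map $X\to bj\to\Sigma gl_1\mathbb S$ has a commutative Thom spectrum, which we call $\mathrm{MU}_{\mu_p}$.

**Remark 3.4.** The choices of generators do not affect the result. Any two versions of $X$ map to each other under $\Sigma A$ and over $bj$, since the obstructions lie in odd homotopy groups of the fibers. So it suffices to see that an endomorphism of $X$ under $\Sigma A$ and over $bj$ is an equivalence.

We may assume that the endomorphism is cellular, and inductively that it is an equivalence on $X_k$. The map $\pi^e_{2k+2}(X_{k+1}/X_k)\to\pi_{2k+1}F_k$ is a projective cover. An endomorphism of a projective cover that lies over an automorphism is invertible, which completes the induction.

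**Remark 3.5.** The map $X^e\to bj$ lifts to $bu$, because $X^e$ has even cells. Thus the underlying spectrum of $\mathrm{MU}_{\mu_p}$ is the Thom spectrum of a virtual complex vector bundle. The group $C_p$ acts on the associated spherical fibration.

The restriction of $\Sigma^{-1}X\to gl_1\mathbb S$ to $A$ is adjoint to a map of $C_p$-spaces $A\to GL_1\mathbb S$. We write this map as $1+\theta$, where $\theta\colon A\to\mathbb S$ is a stable map. By construction, $\theta$ is nonzero on underlying spectra. Lemma 2.1 gives the following.

**Lemma 3.6.** *The degree of $\Phi^{C_p}\theta$ generates $p\mathbb Z_p$. In an underlying even ring, $\theta$ vanishes if and only if $\alpha$ does.* ∎

### 3.2. Homotopy groups and orientations

We will use the following algebraic fact. A graded retract of a connected, finite type polynomial $\mathbb Z_p$-algebra is polynomial. To see this, lift a basis of the indecomposables of the retract. The lifts generate the retract. They are algebraically independent because they extend to polynomial generators of the larger algebra.

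*Proof of Theorem 1.3(1).* Write $M=\mathrm{MU}_{\mu_p}^e$. The cofiber of $X^e\to\mathrm{MU}\otimes X^e$ has even cells and $X^e$ has even homotopy, so this map has a retraction. Its target is a finite type sum of spectra $\Sigma^{2k}\mathrm{MU}$ with $k>0$.

Wilson's theorem says that $H_*(\Omega^\infty\Sigma^{2k}\mathrm{MU};\mathbb Z)$ is polynomial on even generators for $k>0$ [Wil73]. Hence $H_*(\Omega^\infty X^e;\mathbb Z_p)$ is polynomial on even generators. By the Thom isomorphism, so is $H_*M$. The Atiyah–Hirzebruch spectral sequence then shows that $\mathrm{MU}_*M$ is polynomial.

The map $\Sigma^\infty\mathbb{CP}^\infty\to bu\to bj$ classifying $L-1$ lifts to $X^e$, because $F$ has no odd homotopy. Passing to Thom spectra gives a complex orientation of $M$, and hence a homotopy ring map $\mathrm{MU}\to M$. This exhibits $\pi_*M$ as a ring retract of $\mathrm{MU}_*M$, so $\pi_*M$ is polynomial on even generators.

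Finally, $M$ is obtained from the cofiber of $\theta$ by attaching cells of dimension at least $2p$. So $\pi_iM=0$ for $0<i<2p-2$, and $\pi_{2p-2}M$ is the kernel of the equivariant surjection $\bar\rho\to\pi_{2p-3}\mathbb S=\mathbb F_p$. This kernel is $(1-\gamma)\bar\rho\cong\bar\rho$. ∎

*Proof of Theorem 1.3(2).* The cofiber sequence
$$X_{hC_p}\to X^{C_p}\to\Phi^{C_p}X=S^1$$
splits, since $X_{hC_p}$ is $(2p-3)$-connected. So $\Phi^{C_p}\mathrm{MU}_{\mu_p}$ is a Thom spectrum over $QS^1\times\Omega^\infty X_{hC_p}$.

The generator of the fundamental group has monodromy $1+\Phi^{C_p}\theta$. By Lemma 3.6, the Thom spectrum has $\pi_0=\mathbb F_p$ and is $H\mathbb F_p$-orientable. A connective $\mathbb E_\infty$-ring with $\pi_0=\mathbb F_p$ is a sum of suspensions of $H\mathbb F_p$, by Steinberger's theorem [BMMS86, III.4.1]. The displayed isomorphism is now the Thom isomorphism. ∎

*Proof of Theorem 1.3(3).* A commutative ring map $\mathrm{MU}_{\mu_p}\to R$ is a nullhomotopy of $\Sigma^{-1}X\to gl_1R$. The restriction of this map to $A$ is null exactly when $\theta$ vanishes in $R$. By Lemma 3.6, this happens exactly when $\alpha$ vanishes in $R$.

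The remaining cells of $\Sigma^{-1}X$ are free and of odd dimension. The obstructions to extending a nullhomotopy over them lie in the groups $\pi^e_{2k+1}gl_1R=\pi^e_{2k+1}R=0$. The last assertion is Proposition 2.2. ∎

## 4. Orientations of Lubin–Tate theories

Let $\Gamma$ be a formal group of finite height $h$ over a perfect field $\kappa$ of characteristic $p$. Let $\gamma\in\operatorname{Aut}(\Gamma)$ have order $p$, acting on the Lubin–Tate theory $E$ by $\mathbb E_\infty$ maps [GH04]. The goal of this section is the following proposition.

**Proposition 4.1.** *The $C_p$-ring $E$ is $\mu_p$-orientable.*

The endomorphism ring of $\Gamma$ is a domain. We will use the two consequences
$$1+\gamma+\dots+\gamma^{p-1}=0,\qquad 1-\gamma\ne0.$$

**Notation 4.2.** Let $P=(\mathbb{CP}^\infty)^p=K(\mathbb Z[C_p],2)$. Let $L$ be the equivariant line bundle classified by the multiplication $P\to\mathbb{CP}^\infty$. Its circle bundle is $\mathbb{CP}^\infty_{\mu_p}$, so there is a cofiber sequence
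$$\Sigma^{-2}\Sigma^\infty_+\mathbb{CP}^\infty_{\mu_p}\longrightarrow P^{-L}\longrightarrow\Sigma^\infty_+P.\tag{$*$}$$
Let $f\colon P^{-L}\to E$ be the second map followed by the unit. We will show that $f$ is a transfer, and then obtain an orientation from $(*)$.

The group $C_p$ acts trivially on $\pi_*E/\mathfrak m$, so we may ignore even degree shifts modulo $\mathfrak m$. Choose a coordinate $x_1$ on the first factor of $P$, and put $x_{i+1}=\gamma x_i$. Then
$$\mathcal O:=E^0(P)/\mathfrak m=\kappa[[x_1,\dots,x_p]],$$
and $C_p$ permutes the variables. Put $\nu=x_1\cdots x_p$.

The *diagonal* is the fixed subscheme $x_1=\dots=x_p$ of $\Gamma^p$. It consists of the points $(z,\gamma^{\epsilon}z,\dots,\gamma^{(p-1)\epsilon}z)$, for a sign $\epsilon$ that depends on conventions. The sum map $\Gamma^p\to\Gamma$ therefore vanishes on the diagonal.

**Lemma 4.3.** *The free rank one $\mathcal O$-module $E^0(P^{-L})/\mathfrak m$ has an invariant generator $U$.*

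*Proof.* Start with a generator $U$ pulled back along the sum map, and write $\gamma U=cU$. The automorphism $\gamma$ acts trivially on the tangent line of $\Gamma$, and the sum map vanishes on the diagonal. So $c$ restricts to $1$ on the diagonal.

Suppose that $c=1+c_r+\cdots$, with $c_r$ homogeneous of degree $r\ge1$. The equation $\prod_i\gamma^ic=1$ gives $Nc_r=0$. The monomials form a permutation basis whose fixed members are the powers of $\nu$. Hence
$$c_r=(\gamma-1)y+\lambda\nu^{r/p},$$
where $y$ is homogeneous of degree $r$ and the last term is absent unless $p\mid r$. Restriction to the diagonal shows that $\lambda=0$.

Replacing $U$ by $(1-y)U$ increases $r$, and the new $c$ still restricts to $1$ on the diagonal. These corrections converge to an invariant generator. ∎

**Construction 4.4.** Multiplication by $1-\gamma$ on $\mathbb Z[C_p]$ lands in the augmentation ideal. It therefore induces an equivariant map $q\colon P\to P$ with a lift to $\mathbb{CP}^\infty_{\mu_p}$. Using $(*)$, we obtain a map
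$$\tilde q\colon\Sigma^{-2}\Sigma^\infty_+P\to P^{-L}\qquad\text{with}\qquad f\tilde q=0.$$
Let $d<\infty$ be the order of vanishing at the origin of the endomorphism $1-\gamma^\epsilon$ of $\Gamma$.

Let $\beta_n\in E_{2n}\mathbb{CP}^\infty$ be dual to the $n$th power of the coordinate. Its norm is an equivariant class $S^{2n\rho}\to E\otimes\Sigma^\infty_+P$, whose underlying functional extracts the coefficient of $\nu^n$. Apply $\tilde q$ to the norm of $\beta_{jd}$ to get classes
$$\psi_j\colon S^{2jd\rho-2}\to E\otimes P^{-L}\qquad(j\ge0).$$
Each of them is killed by the $E$-linear extension of $f$.

**Lemma 4.5.** *Modulo $\mathfrak m$, the pairing $\langle\psi_j,\nu^iU\rangle$ is zero for $i>j$ and nonzero for $i=j$.*

*Proof.* We have $\mathcal O^{C_p}=\kappa[[\nu]]\oplus N\mathcal O$, and the second summand is an ideal. Let $\pi\colon\mathcal O^{C_p}\to\kappa[[\nu]]$ be the resulting ring homomorphism. The pairing is the coefficient of $\nu^{jd}$ in
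$$\pi(q^*\nu)^i\,\pi(\tilde q^*U).$$
The second factor is a unit, so it suffices to show that $\pi(q^*\nu)$ has order $d$.

Write $q^*x_1=\sum_Ig_Ix^I$. Then $q^*\nu$ is the product of the $p$ conjugates of this series. This multiplicative norm is additive modulo $N\mathcal O$, and it sends each $x_i$ to $\nu$. Hence
$$\pi(q^*\nu)=\sum_n\Big(\sum_{|I|=n}g_I\Big)^p\nu^n.$$
The inner sums are the coefficients of the restriction of $q^*x_1$ to the diagonal. That restriction is the power series of $1-\gamma^\epsilon$, which has order $d$. ∎

**Lemma 4.6.** *The map $f$ factors equivariantly as*
$$P^{-L}\xrightarrow{\,w\,}(C_p)_+\otimes E\to E,$$
*where the second map is the fold map and $w$ is null on the bottom cell.*

*Proof.* Modulo $\mathfrak m$, the $E$-homology of $P^{-L}$ has a basis dual to the monomials $x^IU$. By Lemma 4.3, $C_p$ permutes this basis. It acts freely on the elements that are not dual to any $\nu^iU$. By Lemma 4.5, these elements together with the $\psi_j$ form another basis.

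Lift one element from each free orbit to $E_*(P^{-L})$. The lifts and the $\psi_j$ define an equivariant map of $K(h)$-local $E$-modules
$$L_{K(h)}\Big(\bigoplus_{j\ge0}S^{2jd\rho-2}\otimes E\Big)\ \oplus\ (C_p)_+\otimes D\longrightarrow L_{K(h)}(E\otimes P^{-L}),$$
where $D$ is a completed sum of even suspensions of $E$. On underlying homotopy, this is a map of pro-free modules that is an isomorphism modulo $\mathfrak m$. It is therefore an equivalence [HoS99, Appendix A].

The map $f$ is null on the first summand. On the second it is adjoint to a non-equivariant map $D\to E$. Define $w$ to be zero on the first summand and induced from $D\to E$ on the second. The bottom cell is $\psi_0$, so $w$ is null on it. ∎

*Proof of Proposition 4.1.* The fiber of the fold map $(C_p)_+\otimes E\to E$ is $\Sigma^{\curlyvee-1}E$. Since $f$ is null on the first term of $(*)$, the restriction of $w$ to that term lifts to this fiber. We obtain an equivariant map
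$$x\colon\Sigma^\infty\mathbb{CP}^\infty_{\mu_p}\to\Sigma^{1+\curlyvee}E.$$
Its restriction to $S^{1+\curlyvee}$ determines an equivariant $E$-linear endomorphism $\varphi$ of $\Sigma^{1+\curlyvee}E$. It suffices to show that $\varphi$ is an equivalence, for then $\varphi^{-1}x$ is a $\mu_p$-orientation.

Modulo $\mathfrak m$, the component of $w$ at the identity of $C_p$ has the form $(\sum_i\lambda_ix_i+\cdots)U$, with no constant term. The sum of its conjugates is $f$. Since $f$ is the Euler class of $L$ times a Thom class of $-L$, it equals $(x_1+\dots+x_p+\cdots)U$ up to a unit. Comparing linear terms gives $\sum_i\lambda_i\ne0$.

It follows that $w$ acts on $H_2(P;\kappa)=\kappa[C_p]$ by an element of nonzero augmentation, which is a unit. Modulo $\mathfrak m$, the map $\varphi$ is the restriction of this automorphism to the augmentation ideal. So $\varphi$ is an equivalence. ∎

*Proof of Theorem 1.4.* The first map comes from Proposition 4.1 and Theorem 1.3(3). The second exists because $N_{C_p}^G$ is left adjoint to restriction on commutative rings. ∎

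## 5. A versal $\mu_p$-orientation

In this section we prove Theorem 1.6. The main point is a non-equivariant criterion for polynomiality. Put $M=\mathrm{MU}_{\mu_p}^e$.

**Lemma 5.1.** *Let $R$ be an $\mathbb E_\infty$-$M$-algebra built from $M$ by attaching $\mathbb E_\infty$-cells of positive even dimension, finitely many in each dimension. If $\pi_*R$ is even, then it is polynomial.*

*Proof.* Choose additive generators $r_i\in\pi_{2k_i}R$ in positive degrees, finitely many in each degree. Put $Y=\bigoplus_i\Sigma^{2k_i}\mathrm{MU}$. Since $gl_1R$ has no odd homotopy, the classes $r_i$ extend to a map $Y\to gl_1R$. The resulting map of $\mathbb E_\infty$-$M$-algebras
$$R'=M\otimes\mathbb S[\Omega^\infty Y]\longrightarrow R$$
is surjective on homotopy. The ring $\pi_*R'$ is polynomial on even generators, by Theorem 1.3(1) and Wilson's theorem.

The fiber of $R'\to R$ therefore has no odd homotopy. The obstructions to constructing a section, one cell at a time, lie in its odd homotopy groups. So $\pi_*R$ is a retract of $\pi_*R'$, and hence polynomial. ∎

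*Proof of Theorem 1.6.* Put
$$T=S^{-1-\curlyvee}\otimes\big(\Sigma^\infty\mathbb{CP}^\infty_{\mu_p}/S^{1+\curlyvee}\big).$$
The attaching map onto $S^{1+\curlyvee}$ is adjoint to a map $\Sigma^{-1}T\to\mathbb S$. A $\mu_p$-orientation of a ring $R$ is the same as a nullhomotopy of the composite $\Sigma^{-1}T\to R$.

Freely adjoin such a nullhomotopy to the commutative ring $\mathrm{MU}_{\mu_p}$. The spectrum $T^e$ has finitely many cells in each positive even dimension and no other cells, so on underlying rings this attaches even $\mathbb E_\infty$-cells. Next, working upward in degree, kill each odd underlying homotopy group by attaching finitely many commutative ring cells of the form $(C_p)_+\wedge e^{2k}$. Call the result $\mathrm{MU}^{\mathrm{or}}_{\mu_p}$. It is $\mu_p$-oriented, and Lemma 5.1 applies to its underlying ring.

Now let $R$ be a $\mu_p$-oriented, underlying even commutative ring. Theorem 1.3(3) gives a map $\mathrm{MU}_{\mu_p}\to R$, and the orientation of $R$ extends it over $T$. The obstructions on the remaining cells lie in the groups $\pi^e_{2k-1}R=0$. ∎

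## 6. Thom spectra over powers of $BU$

In this section we prove Theorem 1.5. The argument compares the action of $C_p$ in degrees $2(p-1)$ and $2p(p-1)$. The two representations agree modulo $p$, but the image of $J$ is larger in the second degree.

**Notation 6.1.** Fix an action as in Theorem 1.5. Bott periodicity identifies $\Lambda_k=\pi_{2k}(BU^m)$ with $\mathbb Z_p^m$. Let $\sigma\colon\Lambda_k\to\mathbb Z_p$ be the sum of the coordinates.

The spherical fibration induces $J\circ\sigma\colon\Lambda_k\to\pi_{2k-1}\mathbb S$, and this map is $C_p$-invariant. When $p-1$ divides $k$, the image of $J$ is cyclic of order $p^{1+v_p(k)}$ [Ada66]. Thus $\sigma$ is invariant modulo $p$ on $\Lambda_{p-1}$, and invariant modulo $p^2$ on $\Lambda_{p(p-1)}$.

We will use the Diederichsen–Reiner classification: every $\mathbb Z_p[C_p]$-lattice is a sum of copies of $\mathbb Z_p$, $\bar\rho$ and $\mathbb Z_p[C_p]$ [CR81, §34B].

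**Lemma 6.2.** *The matrix of $\gamma$ on $\Lambda_k/p$ is the same for all positive multiples $k$ of $p-1$.*

*Proof.* Each matrix entry is induced by a pointed self-map of $BU$, that is, by a power series in the $K$-theory Chern classes $c_i$. Products vanish on $\widetilde K(S^{2k})$, and so does $c_i$ for $i>k$. Each $c_i$ is an integral combination of exterior powers $\lambda^j$, and $\lambda^j$ acts on $\widetilde K(S^{2k})$ by $(-1)^{j-1}j^{k-1}$. Since $k\ge p-1\ge2$, the residue of $j^{k-1}$ modulo $p$ depends only on $k$ modulo $p-1$. ∎

**Proposition 6.3.** *Suppose that some $w\in\Lambda_{p-1}/p$ has $Nw=0$ and $\sigma(w)\ne0$. Then no equivariant map $M\to E_{p-1}$ extends the unit.*

*Proof.* By Lemma 6.2, we may regard $w$ as an element of $\Lambda_{p(p-1)}/p$. Decompose this lattice into indecomposables.

- The coinvariants of $\bar\rho$ are $\mathbb F_p$. As $\sigma$ is invariant modulo $p^2$, it vanishes modulo $p$ on each summand $\bar\rho$.
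- The component of $w$ in a free summand is killed by $N$, so it lies in the image of $\gamma-1$. Hence $\sigma$ vanishes on it.

So $\sigma$ is nonzero modulo $p$ on a trivial summand. Applying Lemma 6.2 again, we find an invariant element of $\Lambda_{p-1}/p$ on which $\sigma$ is nonzero.

Now decompose $\Lambda_{p-1}$. Because $p\ge3$, the invariants of $\bar\rho/p$ and of $\mathbb F_p[C_p]$ lie in the image of $\gamma-1$, and so $\sigma$ vanishes on them. Therefore $\Lambda_{p-1}$ itself contains an invariant element $w'$ for which $\sigma(w')$ is a unit.

The Thom spectrum over $w'\colon S^{2p-2}\to BU^m$ is the cone $C\alpha_1$. Let $v\in\pi_{2p-2}M$ be the image of a generator of $\pi_{2p-2}C\alpha_1$. Its Hurewicz image is a unit multiple of $p$ times the Hurewicz image of $w'$. Since $\pi_*M$ embeds in $H_*M$, the class $v$ is invariant.

Suppose that $M\to E_{p-1}$ is an equivariant map extending the unit. Any two extensions of the unit over $C\alpha_1$ differ by a map from the top cell, so they agree modulo $p$ on $\pi_{2p-2}$. Comparing with a complex orientation shows that $v$ maps to a unit multiple of $v_1$ modulo $p$. Hence $v_1$ has an invariant lift to $\pi_{2p-2}E_{p-1}$.

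On the other hand, there is a lift of $v_1$ for which $(v_1-\gamma v_1)/p$ is a unit [HSW, §5.1]. Changing the lift by $py$ changes this element by $y-\gamma y$, which lies in $\mathfrak m\cdot\pi_{2p-2}E_{p-1}$. So the element is a unit for every lift. This is a contradiction. ∎

*Proof of Theorem 1.5.* If $m\le p-1$, then $\Lambda_{p-1}$ has no free summand, so $N$ acts by zero on $\Lambda_{p-1}/p$. Proposition 6.3 then applies to any $w$ with $\sigma(w)\ne0$. This proves (1).

For (2), suppose that $M$ is $\mu_p$-orientable. By Proposition 2.2, the unit of $M$ extends over the cofiber of $\alpha$. That cofiber has homology $\bar\rho$ in degree $2p-2$, and the operation $P^1$ is nonzero on its bottom class by Lemma 2.1. Through the Thom isomorphism, we obtain a class
$$b\in H_{2p-2}(BU^m;\mathbb F_p)\qquad\text{with}\qquad Nb=0,\quad\langle q_1,b\rangle\ne0,$$
where $q_1$ is the first Wu class of the fibration.

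The class $q_1$ is primitive, so it vanishes on decomposables. Since $\gamma$ is an $H$-map, it acts on the indecomposables $QH_{2p-2}(BU^m;\mathbb F_p)$. The Hurewicz map from $\Lambda_{p-1}/p$ to this group is multiplication by $\pm(p-2)!$, so it is an equivariant isomorphism. It carries $\sigma$ to a unit multiple of $q_1$. The image of $b$ therefore satisfies the hypothesis of Proposition 6.3, which contradicts the existence of the map to $E_{p-1}$. ∎
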